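\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{propn}[thm]{\sc Proposition}
\newtheorem{lemma}[thm]{\sc Lemma}
\newtheorem{coroll}[thm]{\sc Corollary}
\theoremstyle{remark}
\newtheorem*{remstar}{\sc Remark}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\tp}{\otimes}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\mathbf 1}

\title{Approximate and pseudo-amenability of Fourier algebras:\\ the converse theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi, Ghahramani and Zhang proved that the Fourier algebra of the free group on two generators is not operator approximately amenable. It is shown here that, for every locally compact group $G$, the algebra $A(G)$ is operator approximately amenable if and only if $G$ is amenable. We also settle the corresponding Banach-algebraic problem: $A(G)$ is approximately amenable if and only if $G$ is amenable and has an open abelian subgroup. An analogous characterization is obtained for pseudo-amenability.
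\end{abstract}

\section{Introduction}

The Fourier algebra $A(G)$ of a locally compact group is operator amenable precisely when $G$ is amenable \cite{Ruan}, and amenable precisely when $G$ has an abelian subgroup of finite index \cite{FR}. This article concerns the approximate versions of these two properties, in the sense of \cite{GL,GZ}.

Sufficient conditions were found by Ghahramani and Stokke \cite{GS}, who showed in particular that $A(G)$ is approximately amenable if $G$ is amenable and has an open abelian subgroup. In the other direction, Choi, Ghahramani and Zhang \cite[\S4]{CGZ} used rapid decay estimates to show that $A(G)$ is not operator approximately amenable if $G$ has a closed subgroup isomorphic to $\mathbb F_2$. They noted that non-amenable groups without free subgroups would need other methods. Their argument was developed in \cite{CG} into a general criterion, which requires suitable multiplier-bounded sequences of cut-off elements. A separate obstruction comes from weak amenability, which holds for $A(G)$ exactly when the identity component of $G$ is abelian \cite{FR,FSS,LLSS,Lo23}; this says nothing about totally disconnected groups.

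We prove that the known sufficient conditions are necessary.

\begin{thm}\label{t:main}
Let $G$ be a locally compact group.
\begin{enumerate}[$(i)$]
\item $A(G)$ is operator approximately amenable if and only if $G$ is amenable.
\item $A(G)$ is approximately amenable if and only if $G$ is amenable and has an open abelian subgroup.
\item $A(G)$ is pseudo-amenable if and only if it has an approximate identity and $G$ has an open abelian subgroup.
\end{enumerate}
\end{thm}

The ``if'' statements are due to Ruan and to Ghahramani and Stokke; our contribution is the three converses.

\subsection*{Overview of contents}
Section~\ref{s:prelim} fixes notation and states the results that we quote. Part $(i)$ is proved in Section~\ref{s:op}. The device of testing against two interlaced series and then telescoping comes from \cite{DLZ,CGZ,CG}. What is new is that we localize with functionals instead of cut-off elements, so that Losert's theorem on the multiplier norm is all the information needed about $G$.

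For $(ii)$ and $(iii)$ the essential case is that of a compact group. There $A(G)$ has an identity, and the obstruction of Section~\ref{s:op} is absent. As in Johnson's work on amenability \cite{Joh}, we exploit irreducible representations of large degree. However, we must use only finitely many test functions, and have no bound on the diagonal being tested. Section~\ref{s:unbdd} treats compact groups whose points cannot be separated by representations of bounded degree, and Section~\ref{s:bdd} treats the others. These two sections are independent of each other. The proof is assembled in Section~\ref{s:end}.

\section{Preliminaries}\label{s:prelim}

\subsection{Definitions and notation}
Let $A$ be a Banach algebra, with forced unitization $A^\#$ and product map $\pi:A\ptp A\to A$. For $M$ in an $A$-bimodule we write $[a,M]=a\cdot M-M\cdot a$. An \emph{approximate diagonal} is a net $(M_i)$ in $A\ptp A$, not assumed bounded, with $[a,M_i]\to0$ and $a\pi(M_i)\to a$ for all $a\in A$. If one exists, $A$ is \emph{pseudo-amenable}.

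The algebra $A$ is \emph{approximately amenable} if each bounded derivation into a dual Banach bimodule is a pointwise norm limit of inner derivations. This holds if and only if $A^\#$ has an approximate diagonal (\cite[Proposition~2.6]{GL} and \cite[Theorem~2.1]{GLZ}). Restricting to completely bounded derivations into duals of operator bimodules defines the weaker property of \emph{operator approximate amenability}.

We denote the identity component of $G$ by $G_e$. Representations are continuous and unitary, and $d_\rho$ is the degree of $\rho$. On a compact group Haar measure is normalized, and $\abs{E}$ denotes the measure of $E$.

\subsection{Basics}
Besides the elementary theory of $A(G)$ \cite{Ey}, we use the following results.
\begin{enumerate}[(F1)]
\item If $H$ is a closed subgroup of $G$, restriction maps $A(G)$ onto $A(H)$ \cite{Herz}.
\item If $G$ is amenable, then $A(G)$ has a bounded approximate identity \cite{Lep} and is operator amenable \cite{Ruan}.
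\item If $G$ is not amenable, then $\norm{a}_{\rm mul}=\sup\{\norm{ab}:\norm b\le1\}$ is not equivalent to the norm of $A(G)$ \cite{Lo84}.
\item If every bounded derivation $A(G)\to A(G)^*$ is zero, then $G_e$ is abelian \cite{Lo23}. (For compact groups and for Lie groups this was proved earlier, in \cite{FSS} and \cite{LLSS} respectively.)
\item Every locally compact group has an open subgroup $G_1$ and a compact normal subgroup $N$ of $G_1$ such that $G_1/N$ is a Lie group \cite[\S4.6]{MZ}.
\end{enumerate}

Suppose that $G$ is compact. Each $f\in A(G)$ is the sum of its Peter--Weyl components $f_\rho$, and $\norm f=\sum_\rho\norm{f_\rho}$. The coefficient $\pair{\rho(\cdot)\xi}{\xi'}$ has norm at most $\norm\xi\,\norm{\xi'}$. Schur orthogonality gives $\norm{f_\rho}_2\le d_\rho^{-1/2}\norm{f_\rho}$, so that
\begin{equation}\label{eq:tail}
\Bigl\Vert\sum_{d_\rho\ge d}f_\rho\Bigr\Vert_2\le d^{-1/2}\norm f .
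\end{equation}
Moreover, if $A(G)$ is pseudo-amenable, then for each finite set $\mathcal S\subset A(G)$ and each $\veps>0$ there is $M\in A(G)\ptp A(G)$ with
\begin{equation}\label{eq:M}
\pi(M)=1,\qquad \norm{[a,M]}\le\veps\quad(a\in\mathcal S).
\end{equation}
Indeed, we may take $M_i+(1-\pi(M_i))\tp1$ for large $i$. By (F1), pseudo-amenability of $A(G)$ passes to closed subgroups.

The following standard fact will be used several times.

\begin{lemma}\label{l:open}
Let $G$ be a locally compact group with $G_e$ abelian, and let $N$ be a compact normal subgroup such that $G/N$ is a Lie group. If $N$ has an open abelian subgroup, then so does $G$.
\end{lemma}

\begin{proof}
The image of $G_e$ in $G/N$ is the identity component, so $G_eN$ is open. Let $N_0$ be an open abelian subgroup of $N$. Since $G_e$ is connected, it normalizes $N_0$ and acts trivially on the discrete dual of $N_0$. Thus $G_eN_0$ is abelian. It is closed and has finite index in $G_eN$, so it is open.
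\end{proof}

\section{Operator approximate amenability of $A(G)$}\label{s:op}

\begin{proof}[Proof of Theorem \ref{t:main}$(i)$]
One direction is (F2). Suppose that $G$ is not amenable.

By (F3) there are compactly supported $a_n\in A(G)$ with $\norm{a_n}=1$ and $\norm{a_n}_{\rm mul}\le\frac12 4^{-n}$. Let $\lambda$ be the left regular representation. By Kaplansky's density theorem there are $f_n\in C_c(G)$ with
\[ \norm{\lambda(f_n)}\le2,\qquad \int_Ga_nf_n=1 . \]
These properties persist if $a_n$ and $f_n$ are translated on the left by the same element. As $G$ is not compact, we may therefore assume that the sets $\operatorname{supp}a_n\cup\operatorname{supp}f_n$ are pairwise disjoint.

Let $B=A(G)^\#$, and let $\omega$ be the character of $B$ with kernel $A(G)$. Define $\varphi_n\in B^*$ by $\varphi_n(x+c1)=\int xf_n$, and put $\psi_n=a_n\cdot\varphi_n$. Then
\begin{equation}\label{eq:psi}
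\norm{\varphi_n}\le2,\qquad \norm{\psi_n-\omega}\le4^{-n},\qquad a_m\cdot\varphi_n=a_m\cdot\psi_n=0\quad(m\ne n).
\end{equation}
Our test elements are
\[ b_0=\sum_{n\text{ even}}2^{-n}a_n,\qquad b_1=\sum_{n\text{ odd}}2^{-n}a_n . \]

Assume that $A(G)$ is operator approximately amenable, and let $\veps>0$. Let $X$ be the operator projective tensor square of $B$, and let $X_0$ be the submodule $\ker(\omega\tp\omega)$. The map $a\mapsto[a,1\tp1]$ is a completely bounded derivation from $A(G)$ into $X_0\subseteq X_0^{**}$, and so is approximately inner. Subtracting a suitable element of $X_0^{**}$ from $1\tp1$, we get $M\in X^{**}$ with $\pair M{\omega\tp\omega}=1$ and $\norm{[b_i,M]}\le\veps$ for $i=0,1$. The formula $\beta(\varphi,\psi)=\frac12\pair M{\varphi\tp\psi+\psi\tp\varphi}$ defines a bounded symmetric form on $B^*$, with $\beta(\omega,\omega)=1$ and
\begin{equation}\label{eq:beta}
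\abs{\beta(b_i\cdot\varphi,\psi)-\beta(\varphi,b_i\cdot\psi)}\le\veps\norm\varphi\,\norm\psi .
\end{equation}

Put $t_n=\beta(\psi_n,\omega)$, so that $t_n\to1$ by \eqref{eq:psi}. Suppose that $m\equiv i$ and $n\not\equiv i\pmod2$. Then $b_i\cdot\varphi_m=2^{-m}\psi_m$ and $b_i\cdot(\psi_n-\omega)=0$. Hence \eqref{eq:beta} gives
\[ \abs{\beta(\psi_m,\psi_n)-t_m}\le2^{m+1}4^{-n}\veps . \]
Using this for $(m,n)=(k,k+1)$ and for $(m,n)=(k+1,k)$, we obtain
\[ \abs{t_k-t_{k+1}}\le5\cdot2^{-k}\veps . \]
Finally, \eqref{eq:beta} with $i=1$, $\varphi=\varphi_1$ and $\psi=\omega$ gives $\abs{t_1}\le4\veps$. Therefore $1\le9\veps$, which is false for small $\veps$.
\end{proof}

\section{Compact groups: the case of unbounded degree}\label{s:unbdd}

This section and the next prove the following result.

\begin{thm}\label{t:compact}
Let $G$ be a compact group such that $G_e$ is abelian and $G$ has no open abelian subgroup. Then $A(G)$ is not pseudo-amenable.
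\end{thm}

The first case needs no assumption on $G_e$.

\begin{propn}\label{p:unbdd}
Let $G$ be compact. Suppose that there is no $D$ for which the irreducible representations of degree at most $D$ separate the points of $G$. Then $A(G)$ is not pseudo-amenable.
\end{propn}

The test functions are built from random coefficients.

\begin{lemma}\label{l:random}
Let $\rho$ be an irreducible representation of a compact group $G$, of degree $d\ge6$. Let $z\in G$ satisfy $\operatorname{Re}\tr\rho(z)\le0$, and let $c>0$. Then $\rho$ has a coefficient $a$ with $\norm a\le1$ such that
\[ \abs{a(zx)-a(x)}\ge cd^{-1/2} \]
for all $x$ outside a set of measure at most $162c^2$.
\end{lemma}

\begin{proof}
Put $T=\rho(z)-1$. Since $\norm T\le2$ and $\tr T^*T\ge2d$, the number $p$ of singular values of $T$ that are at least $1$ satisfies $p\ge d/3\ge2$.

Let $\xi,\xi'$ be independent standard complex Gaussian vectors in $\mathbb C^d$, and put $Y(x)=\pair{T\rho(x)\xi}{\xi'}$. Given $\xi$, the variable $Y(x)$ is complex Gaussian with variance $\norm{T\rho(x)\xi}^2$. This variance dominates a sum of $p$ independent standard exponential variables, and the reciprocal of such a sum has mean $1/(p-1)\le6/d$. Hence for each $x$
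\[ \mathbb P\bigl(\abs{Y(x)}\le3c\sqrt d\,\bigr)\le9c^2d\;\mathbb E\norm{T\rho(x)\xi}^{-2}\le54c^2 . \]
Also $\mathbb E\,\norm\xi\,\norm{\xi'}\le d$. By the theorems of Fubini and Markov we can choose $\xi,\xi'$ so that $\norm\xi\,\norm{\xi'}\le3d$ and the set $\{\abs Y\le3c\sqrt d\}$ has measure at most $162c^2$. Take $a=(3d)^{-1}\pair{\rho(\cdot)\xi}{\xi'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:unbdd}]
Let $K(d)$ be the intersection of the kernels of the irreducible representations of degree less than $d$. These groups are non-trivial and decrease to $\{e\}$, so $K(d)\ne K(d+1)$ for infinitely many $d$. Choose such degrees $6\le d_1<d_2<\dotsb$, increasing so quickly that the numbers $\eta_j=d_j^{-1/2}$ satisfy
\[ \eta_{j+1}\le10^{-5j}\eta_j . \]
There is an irreducible $\rho_j$ of degree $d_j$ which is non-trivial on the normal subgroup $K(d_j)$. Its integral over that subgroup is zero, so some $z_j\in K(d_j)$ satisfies $\operatorname{Re}\tr\rho_j(z_j)\le0$. Write $\partial_jf(x)=f(z_jx)-f(x)$. By \eqref{eq:tail},
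\begin{equation}\label{eq:partial}
\norm{\partial_jf}_2\le2\eta_j\norm f\qquad(f\in A(G)).
\end{equation}

Let $a_j$ be given by Lemma~\ref{l:random} for $\rho_j$, $z_j$ and $c=10^{-2}2^{-j}$. Then $\partial_ja_m=0$ for $m<j$, and $\norm{\partial_ja_m}_2\le2\eta_m$ for all $j$ and $m$. Let $E$ be the set on which
\[ \abs{\partial_ja_j}\ge10^{-2}2^{-j}\eta_j,\qquad\abs{\partial_ja_m}\le4^m\eta_m\qquad\text{whenever }1\le j\le m . \]
By Chebyshev's inequality, the complement of $E$ has measure at most
\[ 162\cdot10^{-4}\sum_j4^{-j}+\sum_m4m\,16^{-m}<\tfrac12 . \]
Put $b_j=\sum_{m\equiv j\ (\mathrm{mod}\ 2)}2^{-m}a_m$. There are only two such functions, $b_1$ and $b_2$. Summing geometric series shows that, on $E$,
\begin{equation}\label{eq:entries}
10^{-3j}\eta_j\le\abs{\partial_jb_j}\le10^j\eta_j,\qquad\abs{\partial_jb_{j+1}}\le10^j\eta_{j+1}.
\end{equation}

Suppose that $M$ satisfies \eqref{eq:M} for $\mathcal S=\{b_1,b_2\}$. Averaging $M$ with its flip, we may assume that it is symmetric. Put $z_0=e$. Regard each $N\in A(G)\ptp A(G)$ as a function on $G\times G$, and write $N_{jk}(x)=N(z_jx,z_kx)$. Applying \eqref{eq:partial} to elementary tensors gives, for $j,k\ge1$,
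\begin{align}
\norm{N_{jk}-N_{j0}-N_{0k}+N_{00}}_1&\le4\eta_j\eta_k\norm N,\label{eq:second}\\
\norm{N_{j0}-N_{00}}_1&\le2\eta_j\norm N.\label{eq:first}
\end{align}

Fix $j$, let $k=j+1$, and put $U=M_{jk}-M_{j0}$ and $V=M_{jk}-M_{0k}$. If $N=[b,M]$, then $N(x,y)=(b(x)-b(y))M(x,y)$, and the function on the left of \eqref{eq:second} is $(\partial_jb)U-(\partial_kb)V$. Thus, writing
\[ \begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}=\begin{pmatrix}\partial_jb_j&\partial_kb_j\\ \partial_jb_k&\partial_kb_k\end{pmatrix}, \]
we see that $R=\alpha U-\beta V$ and $R'=\gamma U-\delta V$ have $L^1$-norm at most $4\veps\eta_j\eta_k$. By \eqref{eq:entries}, on $E$ each of the four entries has modulus at most $10^j\eta_j$, while
\[ \abs{\alpha\delta}\ge10^{-3j-3k}\eta_j\eta_k,\qquad\abs{\beta\gamma}\le10^{j+k}\eta_k\eta_{k+1}\le10^{-4j-4k}\eta_j\eta_k . \]
We can therefore solve for $U$ and $V$ at each point of $E$. Since $M$ is symmetric,
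\[ M_{k0}-M_{j0}=U-V=\frac{(\delta-\gamma)R+(\alpha-\beta)R'}{\alpha\delta-\beta\gamma}, \]
and so
\begin{equation}\label{eq:step}
\int_E\abs{M_{j+1,0}-M_{j0}}\le32\cdot10^{7j+3}\eta_j\,\veps .
\end{equation}
The right-hand side is summable in $j$.

We have $\abs{(\partial_1b_1)M_{10}}\le\veps$ everywhere, so $\int_E\abs{M_{10}}\le10^3\eta_1^{-1}\veps$. On the other hand, $M_{00}=1$, so $M_{j0}\to1$ in $L^1(G)$ by \eqref{eq:first}. Summing \eqref{eq:step} now gives $\frac12\le\abs E\le C\veps$, where $C$ does not depend on $\veps$. Hence \eqref{eq:M} fails for small $\veps$.
\end{proof}

\section{Compact groups: the case of bounded degree}\label{s:bdd}

The model for this case is an infinite product of copies of a non-abelian finite group. Large degrees now arise from tensor products of many small representations, so we need to control a whole sequence of commutators by finitely many. We first give an analytic criterion, and then show that it applies to a closed subgroup of $G$.

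\subsection*{A criterion}

\begin{lemma}\label{l:decode}
Given an integer $q\ge2$ and $\Lambda\ge1$, there are $\delta\in(0,1)$ and $C\ge1$ with the following property. Let $x_1,y_1,x_2,y_2,\dots$ be commuting elements of a unital Banach algebra, each of norm at most $\Lambda$, with $x_j^q=y_j^q=1$. Put $\Delta=\sum_{m\ge1}\delta^m(x_m-y_m)$. Then for each $j$ we have $x_j-y_j=c_j\Delta$ for some $c_j$ with $\norm{c_j}\le C^j$.
\end{lemma}

\begin{proof}
Put $\Delta_j=x_j-y_j$ and $e_j=q^{-1}\sum_{l=0}^{q-1}(x_jy_j^{q-1})^l$. Then $e_j$ is an idempotent, $\Delta_je_j=0$, and $1-e_j=s_j\Delta_j$, where $s_j$ is a fixed polynomial in $x_j$ and $y_j$. Choose $L\ge1$, depending only on $q$ and $\Lambda$, which bounds the norms of $\Delta_j$, $e_j$, $1-e_j$ and $s_j$. Set $\delta=(3L^2)^{-1}$.

Let $p_i=e_1\dotsm e_{i-1}(1-e_i)$. As $p_i\Delta_m=0$ for $m<i$, we have
\[ s_ip_i\Delta=\delta^ip_i(1+h_i),\qquad\text{where }h_i=s_i\sum_{m>i}\delta^{m-i}\Delta_m , \]
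and $\norm{h_i}\le\frac12$. Since $\sum_{i\le j}p_i=1-e_1\dotsm e_j$, we have $\Delta_j=\Delta_j\sum_{i\le j}p_i$. We may therefore take
\[ c_j=\Delta_j\sum_{i\le j}\delta^{-i}(1+h_i)^{-1}s_ip_i , \]
whose norm is at most $2L^2\sum_{i\le j}(L/\delta)^i$.
\end{proof}

Given functions $w_j$ and a finite set $S\subset\mathbb N$, we write $w_S=\prod_{j\in S}w_j$.

\begin{propn}\label{p:crit}
Let $G$ be compact. Suppose that there are integers $q\ge2$ and $\kappa\ge1$, a set $E\subseteq G$ of positive measure, and functions $w_j\in A(G)$ such that:
\begin{enumerate}[$(a)$]
\item $\norm{w_j}=O(j^2)$, and $w_j^q=1$ on $E$;
\item $(w_j)_\rho=0$ whenever $d_\rho>2^\kappa$;
\item if $S,S'\subset\mathbb N$ are finite and disjoint, then $\int_Ew_S\overline{w_{S'}}\,f=0$ for every coefficient $f$ of an irreducible representation of degree less than $2^{\#S+\#S'}$.
\end{enumerate}
Then $A(G)$ is not pseudo-amenable.
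\end{propn}

\begin{proof}
For $n\ge0$, let $V_n\subseteq L^2(E)$ be the closed span of the restrictions of coefficients of irreducible representations of degree less than $2^n$. Let $P_n$ be the orthogonal projection onto $V_n^\perp$, so that $P_0=1$. Each $V_n$ is closed under complex conjugation. Let $X$ be the Banach space of those $f\in L^2(E)$ for which
\[ \norm f_X=\sup_{n\ge0}2^{n/2}\norm{P_nf}_2<\infty . \]
By \eqref{eq:tail}, restriction is a contraction from $A(G)$ to $X$. Multiplication by $w_j$ is unitary on $L^2(E)$, and by $(b)$ it maps $V_n$ into $V_{n+\kappa}$. Hence it has norm at most $2^{\kappa/2}$ on $X$.

Let $\delta$ and $C$ be given by Lemma~\ref{l:decode} for $q$ and $\Lambda=2^{\kappa/2}$. Fix an integer $r\ge1$ with $C^{2/r}\le3/2$, and put
\[ b_t=\sum_{m\ge1}\delta^mw_{(m-1)r+t}\qquad(t=1,\dots,r). \]
These series converge in $A(G)$, by $(a)$, and also as operators on $X$.

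Suppose that $M$ satisfies \eqref{eq:M} for $\mathcal S=\{b_1,\dots,b_r\}$, and let $N$ be its image in $X\ptp X$. For each $t$, apply Lemma~\ref{l:decode} to the operators $w_j\tp1$ and $1\tp w_j$ on $X\ptp X$, where $j\equiv t\pmod r$. This gives
\begin{equation}\label{eq:cost}
\norm{(w_j\tp1-1\tp w_j)N}_{X\ptp X}\le C^{1+j/r}\veps\qquad(j\ge1).
\end{equation}

A bounded operator $R$ on $L^2(E)$ defines a functional $\Phi_R$ on $X\ptp X$ by $\Phi_R(f\tp g)=\int_E(Rf)g$. We have $\Phi_1(N)=\abs E$, and
\begin{equation}\label{eq:gain}
\norm{\Phi_R}\le2^{-(m+n)/2}\norm R\qquad\text{if }R=P_mRP_n .
\end{equation}

We shall split the identity operator into two projections, and move each of them to infinity along its own sequence of unitaries. For $i=1,2$, put $v_0^{(i)}=1$ and $v_n^{(i)}=w_iw_{i+2}\dotsm w_{i+2n-2}$. Let $B_i$ be the closed span of the spaces $\overline{v_n^{(i)}}\,V_n$ for $n\ge1$. A product of coefficients of degrees less than $2^m$ and $2^n$ has all its components in degrees less than $2^{m+n}$. So $(c)$ implies that
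\[ B_1\perp B_2 . \]
Let $R^{(1)}$ and $R^{(2)}$ be the projections onto $B_1^\perp$ and $B_1$ respectively. Their sum is $1$, and the range of $R^{(i)}$ is orthogonal to $B_i$.

Fix $i$, and put $R_n=v_n^{(i)}R^{(i)}(v_n^{(i)})^{-1}$. By the definition of $B_i$ we have $R_n=P_nR_nP_n$, so $\Phi_{R_n}(N)\to0$ by \eqref{eq:gain}. Given $n\ge1$, let $w=w_{i+2n-2}$ and $T=R_{n-1}w^{-1}=w^{-1}R_n$. Then $T=P_{n-1}TP_n$ and $R_{n-1}-R_n=Tw-wT$. Hence, by \eqref{eq:cost} and \eqref{eq:gain},
\[ \abs{\Phi_{R_{n-1}}(N)-\Phi_{R_n}(N)}=\abs{\Phi_T((w\tp1-1\tp w)N)}\le2^{1-n}C^{1+2n/r}\veps\le2C(3/4)^n\veps . \]
Summing over $n$ gives $\abs{\Phi_{R^{(i)}}(N)}\le6C\veps$. Thus $\abs E\le12C\veps$, and \eqref{eq:M} fails for small $\veps$.
\end{proof}

\subsection*{Finding independent commutators}

We need two classical facts about linear groups \cite[\S36]{CR}. By Burnside's theorem, the order of a complex linear group of finite exponent is bounded in terms of its degree and exponent. By the Jordan--Schur theorem, a periodic complex linear group has an abelian normal subgroup whose index is bounded in terms of the degree.

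The second statement also holds, with a closed subgroup, for any compact linear group $F$ with $F_e$ abelian. Indeed, $F=F_e\Gamma$ for a finite subgroup $\Gamma$ \cite[Lemme~5.11]{BS}, and the product of $\Gamma$ with the torsion subgroup of $F_e$ is a dense periodic subgroup of $F$.

\begin{lemma}\label{l:structure}
Let $G$ be as in Theorem~\ref{t:compact}, and suppose that its irreducible representations of degree at most $D$ separate points. Then there are a closed subgroup $H$, an integer $J$, continuous homomorphisms $\sigma_k$ from $H$ onto compact groups $F_k$, and elements $z_k\in H$, such that:
\begin{enumerate}[$(i)$]
\item $\sigma_j(z_k)=e$ if and only if $j\ne k$;
\item $\sigma_k(z_k)$ lies in a closed abelian subgroup of $F_k$ of index at most $J$;
\item if $\rho$ is a finite-dimensional representation of $H$ which is trivial on $\bigcap_k\ker\sigma_k$, and $S$ is a finite set with $\prod_{k\in S}(1-\rho(z_k))\ne0$, then $d_\rho\ge2^{\#S}$.
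\end{enumerate}
\end{lemma}

\begin{proof}
For each irreducible $\sigma$ of degree at most $D$, choose a closed abelian normal subgroup $W_\sigma$ of $\sigma(G)$ of index at most $J_0=J_0(D)$. Then $W=\bigcap_\sigma\sigma^{-1}(W_\sigma)$ is a closed abelian normal subgroup of $G$, and it contains $x^n$ for all $x\in G$, where $n=J_0!$. In this proof $[g,h]=ghg^{-1}h^{-1}$.

We first find $H$, representations $\sigma_k$ with images $F_k$, closed abelian normal subgroups $W_k\subseteq F_k$ of bounded index, and elements $g_k,h_k\in H$ such that
\begin{equation}\label{eq:tri}
\sigma_j(g_k)=\sigma_j(h_k)=e\quad(j<k),\qquad\sigma_k([g_k,h_k])\ne e .
\end{equation}

\emph{Case 1: $N\cap W$ is non-central in $N$ whenever $N$ is the kernel of a finite-dimensional representation of $G$.} Take $H=G$. At stage $k$, let $N=\bigcap_{j<k}\ker\sigma_j$, and choose $g_k\in N$ and $h_k\in N\cap W$ which do not commute. Choose an irreducible $\sigma_k$ of degree at most $D$ which is non-trivial on $[g_k,h_k]$, and put $W_k=W_{\sigma_k}$.

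\emph{Case 2: $N\cap W$ is central in $N$ for some such kernel $N$.} Take $H=N$. By Lemma~\ref{l:open}, $H$ has no open abelian subgroup. By the same lemma, the kernel of each finite-dimensional representation of $H$ is non-abelian. So we can inductively achieve \eqref{eq:tri} with irreducible representations $\sigma_k$ of $H$ of degree at most $D$. Let $W_k$ be the centre of $F_k$. All $n$th powers in $H$ are central, so $F_k/W_k\cong(\sigma_k\tp\overline{\sigma_k})(H)$ has exponent dividing $n$. Its order is therefore bounded.

In either case, let $J$ bound the indices $[F_k:W_k]$. Colour a triple $i<j<k$ according to whether or not $(\sigma_k(g_i),\sigma_k(h_i))$ and $(\sigma_k(g_j),\sigma_k(h_j))$ agree modulo $W_k$. By Ramsey's theorem we may pass to a subsequence on which the colour is constant. As there are at most $J^2$ pairs of cosets of $W_k$, this colour is ``agree''. Now replace $(\sigma_k,g_k,h_k)$ by
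\[ (\sigma_{2k-1},\ g_{2k-1}g_{2k}^{-1},\ h_{2k-1}h_{2k}^{-1}), \]
and relabel $F_k$ and $W_k$ accordingly. Then \eqref{eq:tri} still holds, and in Case~1 we still have $h_k\in W$. In addition,
\begin{equation}\label{eq:off}
\sigma_j(g_k),\ \sigma_j(h_k)\in W_j\qquad(j\ne k).
\end{equation}

Put $z_k=[g_k,h_k]$. Then $(i)$ follows from \eqref{eq:tri} and \eqref{eq:off}. For $(ii)$, use $W_k$ in Case~1, and the group generated by $W_k$ and $\sigma_k(z_k)$ in Case~2. To prove $(iii)$ we work in the image of $H$ in $\prod_kF_k$, keeping the same names for elements.

In Case~2, \eqref{eq:off} shows that the groups $\Gamma_k=\langle g_k,h_k\rangle$ commute with one another. So $\rho$ defines a representation of $\prod_{k\in S}\Gamma_k$. For some irreducible constituent $\bigotimes_{k\in S}\rho_k$ we have $\rho_k(z_k)\ne1$ for all $k\in S$. As $z_k$ is a commutator in $\Gamma_k$, each $\rho_k$ has degree at least $2$.

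In Case~1, $\rho|_W$ contains a character $\chi$ with $\chi(z_k)\ne1$ for all $k\in S$. For $T\subseteq S$, let $g_T$ be the product of the $g_k$ with $k\in T$, in increasing order. The character $\chi_T(h)=\chi(g_Thg_T^{-1})$ also occurs in $\rho|_W$. Let $h\in W$. By \eqref{eq:off}, $[g_k,h]$ is trivial in all coordinates except the $k$th, and a coordinatewise check gives
\[ g_Thg_T^{-1}=h\prod_{k\in T}[g_k,h] . \]
If $T\ne T'$, let $m$ be the largest element of their symmetric difference. By \eqref{eq:tri}, $[g_k,h_m]=e$ for $k<m$. Therefore $\chi_T(h_m)/\chi_{T'}(h_m)=\chi(z_m)^{\pm1}\ne1$. So the $2^{\#S}$ characters $\chi_T$ are distinct.
\end{proof}

\subsection*{Proof of Theorem \ref{t:compact}}

By Proposition~\ref{p:unbdd} we may assume that Lemma~\ref{l:structure} applies. It is enough to verify the hypotheses of Proposition~\ref{p:crit} for the subgroup $H$.

Let $C_j\subseteq F_j$ be the abelian subgroup in Lemma~\ref{l:structure}$(ii)$, and choose a character $\chi_j$ of $C_j$ which is non-trivial at $\sigma_j(z_j)$. Fix representatives $s$ for the right cosets of $C_j$, and define $u_j:H\to\mathbb T$ by $u_j(x)=\chi_j(c)$ when $\sigma_j(x)=cs$ with $c\in C_j$. Each power of $u_j$ is a sum of at most $J$ translates of a normalized positive definite function. Thus, for some $\theta_j\notin\mathbb Z$,
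\begin{equation}\label{eq:u}
\norm{u_j^n}\le J\quad(n\in\mathbb Z),\qquad u_j(z_jx)=e^{2\pi i\theta_j}u_j(x).
\end{equation}

The conclusions of Lemma~\ref{l:structure} survive passage to a subsequence. They also survive replacing each $z_j$ by a power on which $\sigma_j$ is non-trivial, since $1-t$ divides $1-t^m$. We may thus suppose that, for some integer $q\ge2$,
\[ \abs{\theta_j-1/q}\le\veps_j/q,\qquad\text{where }\veps_j=(10qj^2)^{-1}. \]
Indeed, if infinitely many of the numbers $e^{2\pi i\theta_j}$ have the same finite order, take $q$ to be that order. Otherwise take $q=2$, and use a subsequence along which the orders are sufficiently large or infinite.

Identify $\mathbb T$ with $\mathbb R/\mathbb Z$, and let $I_j=[2\veps_j,\,1/q-2\veps_j]$. For $0\le l<q$ we have
\[ I_j+l\theta_j\subseteq[\,l/q+\veps_j,\ (l+1)/q-\veps_j\,]. \]
Let $\phi_j$ be the continuous function on $\mathbb T$ which equals $e^{2\pi il/q}$ on the $l$th of these larger arcs and is linear on the gaps. Its Lipschitz constant is at most $1/\veps_j$, so the sum of the moduli of its Fourier coefficients is $O(j^2)$. Put
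\[ w_j=\phi_j\circ u_j,\qquad U_j=u_j^{-1}(I_j),\qquad E_j=\bigcup_{l=0}^{q-1}z_j^lU_j,\qquad E=\bigcap_jE_j . \]
The union defining $E_j$ is disjoint, and $w_j=e^{2\pi il/q}$ on $z_j^lU_j$. The complement in $\mathbb T$ of $\bigcup_l(I_j+l\theta_j)$ has measure $4q\veps_j$. By Fubini's theorem, after multiplying $u_j$ by a suitable unimodular constant we have $\abs{H\setminus E_j}\le4q\veps_j$. As $\sum_j4q\veps_j<1$, the set $E$ has positive measure.

Condition $(a)$ of Proposition~\ref{p:crit} now follows from \eqref{eq:u}. The function $w_j$ factors through $F_j$, whose irreducible representations have degree at most $J$. So $(b)$ holds once $2^\kappa\ge J$.

For $(c)$, let $\varphi=\ind_Ew_S\overline{w_{S'}}$ and $T=S\cup S'$, and let $\rho$ be irreducible with $d_\rho<2^{\#T}$. We must show that $\int_H\varphi(x)\rho(x)\,dx=0$. The function $\varphi$ is invariant under the normal subgroup $\bigcap_k\ker\sigma_k$, so the integral vanishes if $\rho$ is non-trivial on that subgroup. Suppose that $\rho$ is trivial on it.

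Let $\lambda(z)f(x)=f(z^{-1}x)$. For $k\in T$ put $p_k(t)=\sum_{l=0}^{q-1}e^{\pm2\pi il/q}t^l$, with the sign $+$ for $k\in S$ and $-$ for $k\in S'$. Left translation by $z_k$ fixes $U_j$, $E_j$ and $w_j$ for $j\ne k$. Hence
\[ \varphi=\Bigl(\prod_{k\in T}p_k(\lambda(z_k))\Bigr)\varphi_0,\qquad\text{where }\varphi_0=\prod_{k\in T}\ind_{U_k}\prod_{j\notin T}\ind_{E_j}. \]
It follows that
\[ \int_H\varphi\,\rho=\Bigl(\prod_{k\in T}p_k(\rho(z_k))\Bigr)\int_H\varphi_0\,\rho . \]
Each $p_k(t)$ is divisible by $1-t$, and the operators $\rho(z_k)$ commute. So the product is zero, by Lemma~\ref{l:structure}$(iii)$. This proves $(c)$, and with it the theorem.\hfill$\Box$

\section{General locally compact groups}\label{s:end}

\begin{proof}[Proof of Theorem \ref{t:main}$(ii)$ and $(iii)$: necessity]
If $A(G)$ is approximately amenable, then $G$ is amenable by part $(i)$. If $A(G)$ is pseudo-amenable, then it has an approximate identity by definition. In the first case put $B=A(G)^\#$, and in the second put $B=A(G)$. In both cases $B$ has an approximate diagonal $(M_i)$, and we must find an open abelian subgroup of $G$.

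We recall the usual argument for weak amenability. Let $D:A(G)\to A(G)^*$ be a bounded derivation, extended if necessary by $D(1)=0$. Applying the map $x\tp y\mapsto x\cdot D(y)$ to $[a,M_i]$ shows that $\pi(M_i)\cdot D(a)\to0$. Hence
\[ \pair{D(a)}b=\lim_i\pair{D(a)}{b\pi(M_i)}=0\qquad(a,b\in A(G)). \]
By (F4), $G_e$ is abelian.

Take $G_1$ and $N$ as in (F5). By (F1), $A(N)$ is a quotient of $B$, so it is pseudo-amenable. As $N_e\subseteq G_e$ is abelian, Theorem~\ref{t:compact} shows that $N$ has an open abelian subgroup. By Lemma~\ref{l:open}, so does $G_1$, and hence so does $G$.
\end{proof}

Sufficiency is due to Ghahramani and Stokke \cite{GS}. We include a direct argument, using a formula from \cite[\S3]{CGZ}. It avoids the general equivalence of approximate and pseudo-amenability for algebras with a bounded approximate identity, for which see \cite{GSZ}.

\begin{proof}[Proof of sufficiency]
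Let $H$ be an open abelian subgroup, and suppose that $A(G)$ has an approximate identity. Given a finite set $\mathcal S\subset A(G)$ and $\veps>0$, choose a compactly supported $u\in A(G)$ with $\norm{a-au}\le\veps$ for all $a\in\mathcal S$. The support of $u$ lies in a finite union $F$ of cosets of $H$. The ideal $\ind_FA(G)$ is a finite direct sum of copies of $A(H)\cong L^1(\widehat H)$, so it is amenable. If $(m_\alpha)$ is an approximate diagonal for this ideal, then
\[ [a,m_\alpha]=[\ind_Fa,m_\alpha]\to0\quad(a\in A(G)),\qquad u\pi(m_\alpha)\to u . \]
The elements $u\cdot m_\alpha$, for large $\alpha$, show that $A(G)$ is pseudo-amenable.

If $G$ is amenable, then by (F2) we may take $\norm u\le K$, with $K$ independent of $\mathcal S$ and $\veps$. Put
\[ M_\alpha=(1-u)\tp(1-u)+(2u-u^2)\cdot m_\alpha . \]
Then $\pi(M_\alpha)\to1$, and $\limsup_\alpha\norm{[a,M_\alpha]}\le2(1+K)\veps$ for $a\in\mathcal S$. Hence $A(G)^\#$ has an approximate diagonal.
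\end{proof}

\begin{coroll}
Let $G$ be a locally compact group.
\begin{enumerate}[$(i)$]
\item If $A(G)$ is operator approximately amenable, then it has a bounded approximate identity.
\item If $G$ is discrete, then $A(G)$ is approximately amenable if and only if $G$ is amenable.
\item If $G$ is compact, then amenability, approximate amenability and pseudo-amenability of $A(G)$ are equivalent.
\end{enumerate}
\end{coroll}

\begin{proof}
Combine Theorem~\ref{t:main} with (F2) and, for $(iii)$, with the characterization of amenability in \cite{FR}. An open subgroup of a compact group has finite index.
\end{proof}

\begin{remstar}
Part $(ii)$ covers Ol'shanskii's groups and the non-amenable Burnside groups, which were mentioned in \cite[\S4]{CGZ} as lying beyond the method used there. Part $(i)$ has no analogue for general Banach algebras: Ghahramani and Read \cite{GR} constructed boundedly approximately amenable algebras without a bounded approximate identity. We do not know whether a commutative example exists.
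\end{remstar}

\begin{thebibliography}{99}
\bibitem{BS} A. Borel and J.-P. Serre, Th\'eor\`emes de finitude en cohomologie galoisienne, \emph{Comment. Math. Helv.} 39 (1964), 111--164.
\bibitem{CG} Y. Choi and F. Ghahramani, Approximate amenability of Schatten classes, Lipschitz algebras and second duals of Fourier algebras, \emph{Q. J. Math.} 62 (2011), 39--58.
\bibitem{CGZ} Y. Choi, F. Ghahramani and Y. Zhang, Approximate and pseudo-amenability of various classes of Banach algebras, \emph{J. Funct. Anal.} 256 (2009), 3158--3191.
\bibitem{CR} C. W. Curtis and I. Reiner, \emph{Representation theory of finite groups and associative algebras}, Interscience, 1962.
\bibitem{DLZ} H. G. Dales, R. J. Loy and Y. Zhang, Approximate amenability for Banach sequence algebras, \emph{Studia Math.} 177 (2006), 81--96.
\bibitem{Ey} P. Eymard, L'alg\`ebre de Fourier d'un groupe localement compact, \emph{Bull. Soc. Math. France} 92 (1964), 181--236.
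\bibitem{FR} B. E. Forrest and V. Runde, Amenability and weak amenability of the Fourier algebra, \emph{Math. Z.} 250 (2005), 731--744.
\bibitem{FSS} B. E. Forrest, E. Samei and N. Spronk, Weak amenability of Fourier algebras on compact groups, \emph{Indiana Univ. Math. J.} 58 (2009), 1379--1393.
\bibitem{GL} F. Ghahramani and R. J. Loy, Generalized notions of amenability, \emph{J. Funct. Anal.} 208 (2004), 229--260.
\bibitem{GLZ} F. Ghahramani, R. J. Loy and Y. Zhang, Generalized notions of amenability, II, \emph{J. Funct. Anal.} 254 (2008), 1776--1810.
\bibitem{GR} F. Ghahramani and C. J. Read, Approximate identities in approximate amenability, \emph{J. Funct. Anal.} 262 (2012), 3929--3945.
\bibitem{GSZ} F. Ghahramani, M. Soroushmehr and Y. Zhang, Equivalence of pseudo- and approximate amenability in Banach algebras, arXiv:2609.17428.
\bibitem{GS} F. Ghahramani and R. Stokke, Approximate and pseudo-amenability of the Fourier algebra, \emph{Indiana Univ. Math. J.} 56 (2007), 909--930.
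\bibitem{GZ} F. Ghahramani and Y. Zhang, Pseudo-amenable and pseudo-contractible Banach algebras, \emph{Math. Proc. Cambridge Philos. Soc.} 142 (2007), 111--123.
\bibitem{Herz} C. Herz, Harmonic synthesis for subgroups, \emph{Ann. Inst. Fourier} 23 (1973), no.~3, 91--123.
\bibitem{Joh} B. E. Johnson, Non-amenability of the Fourier algebra of a compact group, \emph{J. London Math. Soc.} 50 (1994), 361--374.
\bibitem{LLSS} H. H. Lee, J. Ludwig, E. Samei and N. Spronk, Weak amenability of Fourier algebras and local synthesis of the anti-diagonal, \emph{Adv. Math.} 292 (2016), 11--41.
\bibitem{Lep} H. Leptin, Sur l'alg\`ebre de Fourier d'un groupe localement compact, \emph{C. R. Acad. Sci. Paris S\'er. A-B} 266 (1968), A1180--A1182.
\bibitem{Lo84} V. Losert, Properties of the Fourier algebra that are equivalent to amenability, \emph{Proc. Amer. Math. Soc.} 92 (1984), 347--354.
\bibitem{Lo23} V. Losert, On weak amenability of Fourier algebras, arXiv:2305.13955.
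\bibitem{MZ} D. Montgomery and L. Zippin, \emph{Topological transformation groups}, Interscience, 1955.
\bibitem{Ruan} Z.-J. Ruan, The operator amenability of $A(G)$, \emph{Amer. J. Math.} 117 (1995), 1449--1474.
\end{thebibliography}

\end{document}
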